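\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ball}{\mathcal{B}_n}
\newcommand{\sphere}{\mathbb{S}_n}
\newcommand{\cone}{\mathcal{T}_{\mathcal{K},B}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the error bounds for learning\\ linear dynamical systems under convex constraints}
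\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least squares estimation of a stable system matrix $A^*$ from one trajectory, when $A^*$ is known to lie in a closed convex set $\calK$. Tyagi and Efimov bounded the Frobenius error by Talagrand functionals of $\calK$ near $A^*$, relying on two theorems about suprema of second order chaos processes. We give a short proof of their bounds whose only outside ingredient is the Hanson--Wright inequality for a single quadratic form. The main observation is that, after a deterministic shift, the square root of the empirical quadratic form has subgaussian increments in the spectral norm, so that ordinary chaining applies to it. The proof treats the bounds with and without tangent cone structure together. It also improves their dependence on the confidence level, and removes one factor of the stability parameter from the approximation term.
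\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that we observe one trajectory of the linear dynamical system (LDS)
\begin{equation}\label{eq:model}
x_{t+1}=A^*x_t+\eta_{t+1},\qquad t=0,1,\dots,T,\qquad x_0=0,
\end{equation}
driven by unobserved subgaussian noise $\eta_t\in\R^n$, and wish to recover $A^*\in\R^{n\times n}$. Throughout, $A^*$ has spectral radius less than one. Ordinary least squares then has spectral norm error of order at most $\sqrt{n/T}$ once $T$ is large enough \cite{JP}, which gives a small Frobenius error when $T\gg n^2$.

Shorter trajectories can suffice if $A^*$ belongs to a known closed convex set $\calK$, such as a subspace, an $\ell_1$ ball, or a set of sampled convex or Lipschitz functions. The natural estimator is then
\begin{equation}\label{eq:estimator}
\Ahat\in\argmin_{A\in\calK}\ \sum_{t=0}^{T}\norm{x_{t+1}-Ax_t}_2^2 .
\end{equation}
Tyagi and Efimov \cite[Theorems 1 and 2]{TE} bounded $\norm{\Ahat-A^*}_F$ for every such $\calK$. This note gives a simpler proof of those two theorems.

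The difficult part is a lower bound on $\sum_t\norm{Ax_t}_2^2$ that holds uniformly over a set $\calS$ of directions $A$. The required trajectory length is allowed to depend on $\calS$ only through its $\gamma_2$ functional in the \emph{spectral} norm. Chaining the quadratic form directly does not achieve this: its increments are only subexponential, and a $\gamma_1$ functional enters the condition on $T$. In \cite{TE}, this obstacle is handled by the theorem of Krahmer, Mendelson and Rauhut \cite{KMR}.

\subsection{Our contributions}
\begin{enumerate}
\item \textbf{A direct proof of the lower bound.} Write $\sum_t\norm{Ax_t}_2^2=\norm{W_A\xi}_2^2$, where $\xi$ collects the noise and $W_A$ is linear in $A$. We show that for a suitable deterministic $c$, the process
\[
A\ \longmapsto\ \big(c+\norm{W_A\xi}_2^2-\norm{W_A}_F^2\big)^{1/2}
\]
has subgaussian increments in the spectral norm. This follows in a few lines from the Hanson--Wright inequality, by separating the large singular values of one matrix from the small ones (Lemma~\ref{lem:bilinear}).

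\item \textbf{No theorem on suprema is assumed.} One standard chaining lemma, proved below, then controls both the quadratic term and the noise term. The two theorems of \cite{TE} follow by choosing $\calS$ in two ways.

\item \textbf{Slightly stronger bounds.} We need $\log(1/\delta)$ in place of $\log^2(1/\delta)$ in the condition on $T$, and obtain $\sqrt{\log(1/\delta)}$ in place of $\log(1/\delta)$ in the error. The approximation term carries the stability parameter $J(A^*)$ instead of its square.
\end{enumerate}

\subsection{Related work}
\paragraph{Learning structured LDS.}
Sparse and norm-regularized autoregressions are treated in \cite{BM,MB}, and linear constraints in \cite{ZC}. General convex constraints are the subject of \cite{TE}, which adapts arguments for regression with independent design \cite{PV,Ney}. We keep its deterministic outline: the first order optimality inequality, the comparison point $B$, and the rescaling used when there is no useful tangent cone. We also keep the block Toeplitz representation of the trajectory, which \cite{TE} takes from \cite{JP}.

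The probabilistic work in \cite{TE} is done by two chaos bounds, from \cite{KMR} and \cite{Dir}. The recent extension to missing observations \cite{RTW} relies on the same two results. For full observations, its error bound has the factor $\sqrt{\log(1/\delta)}$, but it has higher powers of $J(A^*)$ and needs the Frobenius norm in the condition on $T$.

\paragraph{Suprema of chaos processes.}
The proof in \cite{KMR} decouples the supremum, treats the diagonal part separately, and chains while conditioning on one of two independent copies of $\xi$. The resulting estimate involves $\sup_A\norm{W_A\xi}_2$, whose moments must be bounded in turn. Dirksen \cite[Section 6]{Dir} simplified this argument while keeping its outline. Our proof has none of these stages, because the random norm $\norm{W_A\xi}_2$ cancels within each increment, before any supremum is taken. For the noise term we claim no new idea: as in \cite{Dir}, we combine the Hanson--Wright inequality with Talagrand's chaining for two metrics \cite{Tal}.

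\paragraph{Subgaussian increments of norms.}
The idea of chaining a norm instead of its square is due to Schechtman \cite{Sch} and Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}; see also \cite{JLPY}. Those works concern a random matrix with independent rows acting on a set of vectors. For a general family of matrices acting on $\xi$, the norm itself does not have subgaussian increments (Remark~\ref{rem:shift}), which is why we shift it. The splitting in Lemma~\ref{lem:bilinear} is a matrix analogue of the classical device of treating the largest coordinates of a vector separately \cite{MS,Men}. We are not aware of an earlier statement of that lemma or of the increment bound \eqref{eq:increment}.

\section{Problem setup and results}\label{sec:setup}
\paragraph{Notation.}
We write $\norm{\cdot}_2$ for the Euclidean norm of a vector and the spectral norm of a matrix. The Frobenius norm is $\norm{\cdot}_F$, with inner product $\ip{U}{V}=\Tr(U^\top V)$. Its unit ball and unit sphere in $\R^{n\times n}$ are $\ball$ and $\sphere$. The map $\vect$ stacks columns, and $\otimes$ is the Kronecker product. A random variable $Z$ is $L$-subgaussian if $(\mathbb{E}|Z|^p)^{1/p}\le L\sqrt p$ for all $p\ge1$. The constant $C$, and the constants implicit in $\lesssim$, depend only on $L$.

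\subsection{Setup}
The entries of $\eta_1,\dots,\eta_{T+1}$ in \eqref{eq:model} are independent, centered and $L$-subgaussian, with variance one. The set $\calK\subset\R^{n\times n}$ is closed and convex and contains $A^*$. As in \cite{JP,TE}, stability is measured by
\[
J=J(A^*):=\sum_{k\ge0}\norm{(A^*)^k}_2\in[1,\infty).
\]

\subsection{Preliminaries}
\begin{definition}[\cite{Tal}]
Let $(\calS,d)$ be a metric space. A sequence $(\calS_r)_{r\ge0}$ of subsets of $\calS$ is \emph{admissible} if $|\calS_0|=1$ and $|\calS_r|\le2^{2^r}$ for all $r$. For $\alpha\in\{1,2\}$, set
\[
\gamma_\alpha(\calS,d):=\inf_{(\calS_r)\text{ admissible}}\ \sup_{s\in\calS}\ \sum_{r\ge0}2^{r/\alpha}d(s,\calS_r).
\]
\end{definition}
For bounded sets in a finite-dimensional normed space these functionals are finite, and dilating the set by $\lambda>0$ multiplies them by $\lambda$.

\begin{definition}
The \emph{tangent cone} $\cone$ of $\calK$ at $B\in\calK$ is the closure of $\{t(A-B):t\ge0,\ A\in\calK\}$.
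\end{definition}

\subsection{Main results}
In both theorems, $C_1,C_2\ge1$ depend only on $L$, and the conclusion holds simultaneously for all minimizers in \eqref{eq:estimator}.

\begin{theorem}[Tangent cone structure]\label{thm:cone}
Fix $B\in\calK$ and $\delta\in(0,1)$, and put $u=\log(18/\delta)$. If
\[
T\ge C_1J^4\max\big\{\gamma_2^2(\cone\cap\sphere,\norm{\cdot}_2),\ u\big\},
\]
then, with probability at least $1-\delta$,
\[
\norm{\Ahat-A^*}_F\le C_2J\left(\frac{\sqrt u+\gamma_2(\cone\cap\sphere,\norm{\cdot}_F)}{\sqrt T}+\frac{\gamma_1(\cone\cap\sphere,\norm{\cdot}_2)}{T}+\norm{A^*-B}_F\right).
\]
\end{theorem}

\begin{theorem}[Without tangent cone structure]\label{thm:local}
Fix $B\in\calK$, $\delta\in(0,1)$ and $x>0$. Put $u=\log(18/\delta)$ and $\calK_x=(\calK-B)\cap x\ball$. If
\[
T\ge C_1J^4\max\big\{x^{-2}\gamma_2^2(\calK_x,\norm{\cdot}_2),\ u\big\},
\]
then, with probability at least $1-\delta$,
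\[
\norm{\Ahat-A^*}_F\le C_2J\left(\sqrt{\frac uT}+\frac{\gamma_2(\calK_x,\norm{\cdot}_F)}{x\sqrt T}+\frac{\gamma_1(\calK_x,\norm{\cdot}_2)}{xT}+\norm{A^*-B}_F\right)+x .
\]
\end{theorem}

\begin{remark}
Theorems 1 and 2 of \cite{TE} are the statements obtained by replacing $u$ with $u^2$ throughout, and $J\norm{A^*-B}_F$ with $J^2\norm{A^*-B}_F$. Since $u\ge1$ and $J\ge1$, they follow from the theorems above. The four applications in \cite{TE} therefore follow as well.
\end{remark}

\subsection{Instantiating the results on an example}
The gain in the confidence level is easiest to see for linear constraints. The proof is in Section~\ref{sec:corollary}.

\begin{corollary}\label{cor:subspace}
Let $\calK$ be a subspace of dimension $d\ge1$, and let $\delta\in(0,1)$. If $T\ge CJ^4(d+\log(1/\delta))$, then with probability at least $1-\delta$,
\[
\norm{\Ahat-A^*}_F\lesssim J\sqrt{\frac{d+\log(1/\delta)}{T}}.
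\]
\end{corollary}
This is the dependence on $d$, $\delta$ and $T$ obtained for Gaussian noise in \cite[Theorem 3(iii)]{ZC}.

\section{Proof of main results}\label{sec:proof}
Section~\ref{sec:tools} states the Hanson--Wright inequality and proves two lemmas. Sections~\ref{sec:proofcone} and~\ref{sec:prooflocal} deduce the theorems.

\subsection{Technical tools}\label{sec:tools}
Let $\xi$ be a vector of independent, centered, $L$-subgaussian entries of variance one. The following is the only result that we use without proof.

\begin{theorem}[Hanson--Wright; {\cite[Theorem 1.1]{RV}}]
There is $\kappa\ge1$, depending only on $L$, such that for each square matrix $M$ and each $u\ge1$, with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:HW}
|\xi^\top M\xi-\Tr M|\le\kappa\big(\sqrt u\,\norm{M}_F+u\norm{M}_2\big).
\end{equation}
\end{theorem}
Taking $M=V^\top V$ and using $\norm{V^\top V}_F\le\norm{V}_2\norm{V}_F$, we get, with the same probability,
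\begin{equation}\label{eq:norm}
\norm{V\xi}_2\le\kappa\big(\norm{V}_F+\sqrt u\,\norm{V}_2\big).
\end{equation}

Our key lemma removes the term that is linear in $u$ from \eqref{eq:HW}, at the price of a random factor.

\begin{lemma}\label{lem:bilinear}
Let $U,V$ be matrices of the same size, and let $u\ge1$. With probability at least $1-4e^{-u}$,
\[
\big|\ip{U\xi}{V\xi}-\ip{U}{V}\big|\le3\kappa\sqrt u\,\norm{V}_2\big(\norm{U\xi}_2+\norm{U}_F\big).
\]
\end{lemma}
\begin{proof}
By homogeneity, assume $\norm{U}_F=\norm{V}_2=1$. Let $P$ be the orthogonal projection onto the span of the left singular vectors of $U$ whose singular values exceed $u^{-1/2}$. There are at most $u$ of these, so $\norm{PV}_F\le\sqrt u$. The matrix $M=U^\top(I-P)V$ satisfies $\norm{M}_F\le1$ and $\norm{M}_2\le u^{-1/2}$. Now
\[
\ip{U\xi}{V\xi}-\ip{U}{V}=\ip{U\xi}{PV\xi}-\ip{U}{PV}+\big(\xi^\top M\xi-\Tr M\big).
\]
By Cauchy--Schwarz and \eqref{eq:norm} applied to $PV$, the first term is at most $2\kappa\sqrt u\,\norm{U\xi}_2$ in absolute value. The second is at most $\sqrt u$ by Cauchy--Schwarz, and the third is at most $2\kappa\sqrt u$ by \eqref{eq:HW}. The first and third bounds each fail with probability at most $2e^{-u}$.
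\end{proof}

The second lemma is the usual generic chaining bound \cite{Tal}, started at a level determined by the confidence parameter as in \cite{Dir}. We include the proof for completeness.

\begin{lemma}\label{lem:chaining}
Let $\norm{\cdot}$ be the spectral or the Frobenius norm, and let $a>0$, $b\ge0$. Let $(Y_A)_{A\in\ball}$ be a process with continuous paths. Suppose that for all $A,A'\in\ball$ and $v\ge1$, with probability at least $1-4e^{-v}$,
\[
|Y_A-Y_{A'}|\le a\sqrt v\,\norm{A-A'}+bv\norm{A-A'}_2 .
\]
Then for every nonempty $\calS\subset\ball$ and $u\ge1$, with probability at least $1-8e^{-u}$,
\[
\sup_{A\in\calS}|Y_A-Y_0|\lesssim a\big(\gamma_2(\calS,\norm{\cdot})+\sqrt u\big)+b\big(\gamma_1(\calS,\norm{\cdot}_2)+u\big).
\]
\end{lemma}
\begin{proof}
Write $N_r(D)=a2^{r/2}\norm{D}+b2^r\norm{D}_2$. Take admissible sequences $(\calF_r)$ and $(\calG_r)$ that attain $\gamma_2(\calS,\norm{\cdot})$ and $\gamma_1(\calS,\norm{\cdot}_2)$ to within $1$. Given $A\in\calS$, let $F\in\calF_r$ and $G\in\calG_r$ be nearest to $A$ in the respective norms. Let $\pi_r(A)$ minimize
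\[
Q\longmapsto a2^{r/2}\norm{Q-F}+b2^r\norm{Q-G}_2
\]
over $\ball$, with one minimizer fixed for each pair $(F,G)$. Let $e_r(A)$ be the value of this function at $Q=A$. Then $\pi_r$ takes at most $4^{2^r}$ values. Minimality with the triangle inequality, and the choice of the two sequences, give
\[
N_r(A-\pi_r(A))\le2e_r(A),\qquad
\sum_{r\ge0}e_r(A)\le a\big(\gamma_2(\calS,\norm{\cdot})+1\big)+b\big(\gamma_1(\calS,\norm{\cdot}_2)+1\big).
\]
In particular, $\pi_r(A)\to A$.

Let $m\ge0$ be the integer with $u\le2^m<2u$, and reset $\pi_{m-1}\equiv0$. For $r\ge m$, there are at most $8^{2^r}$ pairs $(\pi_{r-1}(A),\pi_r(A))$. Apply the hypothesis to each pair with $v=4\cdot2^r$. Outside an event of probability at most $4\sum_{r\ge m}(8e^{-4})^{2^r}\le4\sum_{k\ge2^m}e^{-k}\le8e^{-u}$, we have
\[
|Y_{\pi_r(A)}-Y_{\pi_{r-1}(A)}|\le4N_r\big(\pi_r(A)-\pi_{r-1}(A)\big)\qquad\text{for all }A\in\calS,\ r\ge m.
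\]
For $r=m$, the right side is at most $8(a\sqrt u+bu)$, because $\pi_m(A)\in\ball$. For $r>m$, it is at most $8e_r(A)+16e_{r-1}(A)$, because $N_r\le2N_{r-1}$. Sum over $r\ge m$ and use the continuity of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}\label{sec:proofcone}
We work with an arbitrary set of directions, so that the same argument gives Theorem~\ref{thm:local}.

\begin{proposition}\label{prop:main}
Let $B\in\calK$, let $\calS\subset\ball$ be nonempty, and let $u\ge1$. Suppose that
\begin{equation}\label{eq:sample}
T\ge C_1J^4\max\big\{\gamma_2^2(\calS,\norm{\cdot}_2),\ u\big\}.
\end{equation}
With probability at least $1-18e^{-u}$, every minimizer $\Ahat\ne B$ with $(\Ahat-B)/\norm{\Ahat-B}_F\in\calS$ satisfies
\[
\norm{\Ahat-A^*}_F\le C_2J\left(\frac{\sqrt u+\gamma_2(\calS,\norm{\cdot}_F)}{\sqrt T}+\frac{\gamma_1(\calS,\norm{\cdot}_2)}{T}+\norm{A^*-B}_F\right).
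\]
\end{proposition}

To prove this, put $X=[x_1\cdots x_T]$ and $E=[\eta_2\cdots\eta_{T+1}]$, and stack $\eta_1,\dots,\eta_{T+1}$ into $\xi\in\R^{n(T+1)}$. Since $x_t=\sum_{k<t}(A^*)^k\eta_{t-k}$, we have
\[
\vect(X)=\Gamma\xi,\qquad \Gamma=\sum_{k=0}^{T-1}D_k\otimes(A^*)^k ,
\]
where $D_k\in\R^{T\times(T+1)}$ has ones at the positions $(t,t-k)$, $k<t\le T$, and zeros elsewhere. Thus $\norm{\Gamma}_2\le J$. Set $W_A=(I_T\otimes A)\Gamma$, so that $\vect(AX)=W_A\xi$. The $(t,t)$ blocks of $W_A$ equal $A$, and its $(t,t+1)$ blocks vanish. Hence
\begin{equation}\label{eq:W}
\norm{W_A}_2\le J\norm{A}_2,\qquad \sqrt T\,\norm{A}_F\le\norm{W_A}_F\le J\sqrt T\,\norm{A}_F .
\end{equation}

\paragraph{Step 1: Optimality.}
Up to a term that does not depend on $A$, the objective in \eqref{eq:estimator} is $\norm{E+(A^*-A)X}_F^2$. Its derivative at $\Ahat$ in the direction $B-\Ahat$ is nonnegative, since $\calK$ is convex. With $\Delta=\Ahat-B$, this says that $\ip{E+(A^*-B)X-\Delta X}{\Delta X}\ge0$. Therefore
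\begin{equation}\label{eq:basic}
\norm{\Delta X}_F^2\le\ip{\Delta X}{E}+\norm{(A^*-B)X}_F\,\norm{\Delta X}_F .
\end{equation}

\paragraph{Step 2: The quadratic term.}
For $A\in\ball$, define
\[
Y_A:=\big(2J^2T+\norm{W_A\xi}_2^2-\norm{W_A}_F^2\big)^{1/2}.
\]
By \eqref{eq:W}, $Y_A$ is positive and is at least as large as both $\norm{W_A\xi}_2$ and $\norm{W_A}_F$. Fix $A,A'\in\ball$ and $v\ge1$, and put $U=W_A+W_{A'}$ and $V=W_A-W_{A'}$. Then
\[
Y_A^2-Y_{A'}^2=\ip{U\xi}{V\xi}-\ip{U}{V},\qquad \norm{U\xi}_2+\norm{U}_F\le2(Y_A+Y_{A'}).
\]
Apply Lemma~\ref{lem:bilinear} and divide by $Y_A+Y_{A'}$. As $\norm{V}_2\le J\norm{A-A'}_2$, we find that with probability at least $1-4e^{-v}$,
\begin{equation}\label{eq:increment}
|Y_A-Y_{A'}|\le6\kappa J\sqrt v\,\norm{A-A'}_2 .
\end{equation}
Now use Lemma~\ref{lem:chaining} with the spectral norm and $b=0$, noting that $Y_0=J\sqrt{2T}$. With probability at least $1-8e^{-u}$, all $A\in\calS$ satisfy
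\[
\norm{AX}_F^2-\norm{W_A}_F^2=Y_A^2-Y_0^2\ge2Y_0(Y_A-Y_0)\ge-CJ^2\sqrt T\,\big(\gamma_2(\calS,\norm{\cdot}_2)+\sqrt u\big).
\]
By \eqref{eq:sample}, the right side is at least $-T/2$ if $C_1$ is large enough. Together with \eqref{eq:W}, this gives
\begin{equation}\label{eq:lower}
\norm{AX}_F^2\ge T/2\qquad\text{for all }A\in\calS\cap\sphere .
\end{equation}

\paragraph{Step 3: The noise term.}
We have $\vect(E)=\Pi\xi$, where $\Pi=[\,0\ \ I_{nT}\,]$ deletes the first block. So $\ip{AX}{E}=\xi^\top\Pi^\top W_A\xi$, and $\Tr(\Pi^\top W_A)=0$ because the $(t,t+1)$ blocks of $W_A$ vanish. This process is linear in $A$. By \eqref{eq:HW} and \eqref{eq:W}, it satisfies the hypothesis of Lemma~\ref{lem:chaining} with the Frobenius norm, $a=\kappa J\sqrt T$ and $b=\kappa J$. Condition \eqref{eq:sample} implies $u\le T$, so with probability at least $1-8e^{-u}$,
\begin{equation}\label{eq:noise}
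\sup_{A\in\calS}|\ip{AX}{E}|\lesssim J\Big(\sqrt{uT}+\sqrt T\,\gamma_2(\calS,\norm{\cdot}_F)+\gamma_1(\calS,\norm{\cdot}_2)\Big).
\end{equation}

\paragraph{Step 4: Putting it together.}
By \eqref{eq:norm}, \eqref{eq:W} and $u\le T$, with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:approx}
\norm{(A^*-B)X}_F\le2\kappa J\sqrt T\,\norm{A^*-B}_F .
\end{equation}
Thus \eqref{eq:lower}, \eqref{eq:noise} and \eqref{eq:approx} hold together with probability at least $1-18e^{-u}$. On this event, suppose that $\Delta\ne0$ and $A:=\Delta/\norm{\Delta}_F\in\calS$. Dividing \eqref{eq:basic} by $\norm{\Delta}_F\norm{AX}_F^2$ yields
\[
\norm{\Delta}_F\le\frac{\ip{AX}{E}}{\norm{AX}_F^2}+\frac{\norm{(A^*-B)X}_F}{\norm{AX}_F}
\le\frac2T\,|\ip{AX}{E}|+2\sqrt2\,\kappa J\norm{A^*-B}_F .
\]
Proposition~\ref{prop:main} follows from \eqref{eq:noise} and $\norm{\Ahat-A^*}_F\le\norm{\Delta}_F+\norm{A^*-B}_F$.

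For Theorem~\ref{thm:cone}, take $\calS=\cone\cap\sphere$. (This set is empty only in the trivial case $\calK=\{B\}$.) If $\Ahat=B$, the claimed bound holds because $C_2J\ge1$. Otherwise $\Delta/\norm{\Delta}_F\in\calS$, and the proposition applies. \qed

\begin{remark}\label{rem:shift}
Step 2 would fail for the plain norm $\norm{W\xi}_2$ of a general matrix $W$, with any deterministic centering. Let $\xi$ be standard Gaussian. Let $W$ project onto the first coordinate, and let $W'=W+k^{-1/2}P$, where $P$ projects onto the next $k$ coordinates. As $k\to\infty$, we have $\norm{W'-W}_2\to0$, while $\norm{W'\xi}_2-\norm{W\xi}_2$ converges to the nonconstant random variable $(\xi_1^2+1)^{1/2}-|\xi_1|$. Subtracting $\norm{W}_F^2$ \emph{inside} the square root removes this effect.
\end{remark}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:prooflocal}
Apply Proposition~\ref{prop:main} to $\calS=x^{-1}\calK_x$, which contains $0$ and whose functionals are those of $\calK_x$ divided by $x$. If $\norm{\Delta}_F\le x$, then $\norm{\Ahat-A^*}_F\le x+\norm{A^*-B}_F$, which suffices. If $\norm{\Delta}_F>x$, then $B+x\Delta/\norm{\Delta}_F$ lies on the segment from $B$ to $\Ahat$, and hence in $\calK$. So $\Delta/\norm{\Delta}_F\in\calS$, and the proposition gives the bound. \qed

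\section{Proof of the corollary}\label{sec:corollary}
Take $B=A^*$ in Theorem~\ref{thm:cone}. Then $\cone\cap\sphere$ is the unit sphere of a $d$-dimensional Euclidean space. By the volume bound, it has an $\epsilon$-net of size at most $(4/\epsilon)^d$ for $\epsilon\le2$, and a single point is a net for $\epsilon\ge2$. So there is an admissible sequence whose $r$th set is a net of radius $4\cdot2^{-2^r/d}$. Hence, in either norm,
\[
\gamma_\alpha(\cone\cap\sphere,\cdot)\le4\sum_{r\ge0}2^{r/\alpha}\,2^{-2^r/d}\lesssim d^{1/\alpha},\qquad \alpha=1,2.
\]
Since $T\ge d$, we have $d/T\le\sqrt{d/T}$, and Corollary~\ref{cor:subspace} follows. \qed

\end{document}
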